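# Sharp and uniform mixing of the projected Langevin algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altschuler and Talwar proved that, for smooth convex potentials on a convex set of diameter $D$, the projected Langevin algorithm with step size $\eta$ mixes in $\Theta(D^2/\eta)$ steps in total variation. They also proved the bound $O\big(\frac{D^2}{\eta}(\alpha+\log\frac1\varepsilon)\big)$ for Rényi divergence of order $\alpha$. We strengthen these results in three ways.

1. We replace the term $\alpha D^2/\eta$ by an additive $\log_2\log\alpha$, and show that this term is necessary. For $\alpha=\infty$ we obtain uniform mixing at a cost that is doubly logarithmic in the dimension and the gradient bound.
2. We find the exact worst case for the total variation distance between two runs, and the sharp asymptotic rate $\pi^2\eta/D^2$.
3. We remove smoothness. Bounds of the same order hold for a sum of $M$-smooth and $L$-Lipschitz convex potentials whenever $\eta<2/(M+L^2)$.

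## 1. Introduction

### 1.1 Setting

Let $K\subset\mathbb R^d$ be compact and convex, with diameter at most $D>0$, and let $\Pi$ be the Euclidean projection onto $K$. We study the chain

$$X_{t+1}=\Pi\big(\phi_t(X_t)+\sqrt{2\eta}\,Z_t\big).$$

The $Z_t$ are independent standard Gaussians. The $\phi_t$ are i.i.d. copies of a jointly measurable random map $\phi:K\to\mathbb R^d$, independent of the noise. The projected stochastic Langevin algorithm is the case

$$\phi(x)=x-\frac{\eta}{|B|}\sum_{i\in B}\nabla f_i(x),$$

where $B$ is a random batch. Let $G\in[0,\infty]$ be a gradient bound, meaning that $|\phi(x)-x|\le\eta G$ always.

Our assumption is that, for every realization of $\phi$ and all $x,y\in K$,

$$|\phi(x)-\phi(y)|^2\le |x-y|^2+8\kappa\eta. \tag{A$_\kappa$}$$

We write $(\mathrm A'_\kappa)$ for the weaker condition in which the left side is replaced by its expectation. Lemma 4 verifies these conditions in three cases.

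* If the $f_i$ are convex and $M$-smooth and $\eta\le2/M$, then $(\mathrm A_0)$ holds. This is the setting of Altschuler and Talwar [1].
* If each $f_i$ is a convex $M$-smooth function plus a convex $L$-Lipschitz function, subgradients are used, and $\eta<2/(M+L^2)$, then $(\mathrm A_\kappa)$ holds with $\kappa=\eta L^2/(2-\eta M)<1$.
* If the nonsmooth part is accessed only through unbiased subgradient estimates with second moment at most $L^2$, then $(\mathrm A'_\kappa)$ holds with the same $\kappa$.

Let $P$ be the transition kernel and $\mu$ its stationary law (called $\pi_\eta$ in [1]). For $T\ge1$ and $\alpha\in[1,\infty]$, put

$$\Delta(T)=\sup_{x,y\in K}\|P^T(x,\cdot)-P^T(y,\cdot)\|_{\rm TV},\qquad e_\alpha(T)=\sup_{x\in K}\Big\|\frac{dP^T(x,\cdot)}{d\mu}-1\Big\|_{L^\alpha(\mu)}.$$

Let $T_\alpha(\varepsilon)$ be the least $T\ge 1$ with $e_\alpha(T)\le\varepsilon$. The total variation mixing time is $T_{\rm mix}(\varepsilon)=T_1(2\varepsilon)$. At the other extreme, $e_\infty(T)\le\varepsilon$ means that

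$$(1-\varepsilon)\mu(E)\le P^T(x,E)\le(1+\varepsilon)\mu(E)\quad\text{for every start $x$ and every event $E$.}$$

For $\alpha>1$, the Rényi divergence is $\mathcal D_\alpha(\nu\|\mu)=\frac{\alpha}{\alpha-1}\log\|d\nu/d\mu\|_{L^\alpha(\mu)}$. It is nondecreasing in $\alpha$, so

$$\mathcal D_\alpha(P^T(x,\cdot)\|\mu)\le 2e_{\max(\alpha,2)}(T).$$

### 1.2 Previous results

**Smooth convex potentials.** Altschuler and Talwar [1] proved $T_{\rm mix}(1/4)\le 2D^2/\eta$, and gave an example with $T_{\rm mix}(1/4)\ge D^2/(100\eta)$. Their Rényi mixing bound is $O\big(\frac{D^2}{\eta}(\alpha+\log\frac1\varepsilon)\big)$, which gives nothing at $\alpha=\infty$. To my knowledge, this is the best previous dependence on $\alpha$.

**Coupling bounds.** The reflection coupling estimates of Durmus and Moulines [2] and De Bortoli and Durmus [3] give $\Delta(T)\le\mathbb P(|Z|\le D/\sqrt{8\eta T})$ for nonexpansive $\phi$, where $Z\sim N(0,1)$. Iterating this bound gives an exponential rate of about $3.1\,\eta/D^2$. In continuous time, the sharp rate $\pi^2/D^2$ is classical [4, 5, 6].

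**Nonsmooth potentials.** Bravo, Flores-Mella and Guzmán [7] proved $T_{\rm mix}(\varepsilon)\le\lceil D^2/\eta\rceil\lceil\log_2(1/\varepsilon)\rceil$ for convex $L$-Lipschitz potentials. They require $\eta L^2$ to be below a threshold that tends to zero polylogarithmically as $D$ grows.

**Nonconvex potentials.** Daeijavad and Asoodeh [8] obtain bounds in many divergences without convexity. They use a one-step contraction whose rate in total variation is exponentially small in $D^2/\eta$.

### 1.3 New results

Throughout, $C$ denotes an absolute constant and $C_\kappa$ a constant depending only on $\kappa$.

**Theorem 1 (mixing in every $L^\alpha$).** Let $\alpha\in[1,\infty]$, $\varepsilon\in(0,1)$ and $N=\min\{\alpha,\ d+\eta G^2\}$.

(a) Under $(\mathrm A_0)$,
$$T_\alpha(\varepsilon)\le \frac{(D+\sqrt{8\eta})^2}{\pi^2\eta}\Big(\log\frac1\varepsilon+C\Big)+\log_2\log_2(2N).$$

(b) Under $(\mathrm A_\kappa)$ with $0\le\kappa<1$,
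$$T_\alpha(\varepsilon)\le C_\kappa\Big(1+\frac{D^2}{\eta}\Big)\log\frac2\varepsilon+\log_2\log_2(2N).$$
For $\alpha=1$, condition $(\mathrm A'_\kappa)$ suffices.

The constant $\pi^2$ and the coefficient $1$ of the double logarithm are both best possible.

**Theorem 2 (lower bounds).**

(a) For the zero potential on $[-D/2,D/2]$ and every $\alpha$,
$$T_\alpha(\varepsilon)\ge\frac{D^2}{\pi^2\eta}\log\frac1\varepsilon.$$

(b) For all $\eta,d,\alpha$, there are a box in $\mathbb R^d$ of diameter at most $\sqrt\eta$ and a quadratic $f$, with $\frac1{2\eta}I\preceq\nabla^2f\preceq\frac1\eta I$ and $\eta G^2\le1$, such that the full-gradient algorithm has
$$T_\alpha(1/4)\ge\log_2\log_2\big(2\min\{\alpha,d\}\big)-C.$$
The same lower bound holds for the time needed to reach $\mathcal D_\alpha\le1/4$.

(c) For $f(x)=L|x|$ on $[-D/2,D/2]$ with $D=\eta L$,
$$T_{\rm mix}(1/4)\ge\tfrac12e^{\eta L^2/16}=\tfrac12e^{D^2/(16\eta)}.$$

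Together with Pinsker's inequality, these theorems determine the worst-case Rényi mixing time in the setting of [1]. For $D^2\ge\eta$, $\varepsilon\le1/4$ and $1\le\alpha<\infty$, it is

$$\Theta\Big(\frac{D^2}{\eta}\log\frac1\varepsilon+\log_2\log_2(2\alpha)\Big).$$

For a reversible chain, $L^2$ mixing implies $L^\infty$ mixing after doubling the time. Part (b) shows that this fails for the Langevin algorithm. Part (c) shows that a bound $C(1+D^2/\eta)$ for nonsmooth potentials requires $\eta L^2=O(1)$.

In total variation we identify the extremal chain exactly.

**Theorem 3 (exact worst case).** Suppose every realization of $\phi$ is $c$-Lipschitz, where $c\ge0$ is arbitrary. Let $Q$ be the kernel of the chain on $[-D/2,D/2]$ with map $w\mapsto cw$ and the same $\eta$. Then for all $T\ge1$ and $x,y\in K$, with $r=|x-y|/2$,
$$\|P^T(x,\cdot)-P^T(y,\cdot)\|_{\rm TV}\le\|Q^T(r,\cdot)-Q^T(-r,\cdot)\|_{\rm TV}.$$
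In particular, among all chains satisfying $(\mathrm A_0)$, in all dimensions, the zero potential on an interval of length $D$ maximizes $\Delta(T)$ for every $T$. The maximum $\Delta_*(T)$ satisfies
$$\exp\Big(-\frac{\pi^2\eta T}{D^2}\Big)\le\Delta_*(T)\le3\exp\Big(-\frac{\pi^2\eta T}{(D+\sqrt{8\eta})^2}\Big).$$

The main theorem of [1] therefore sharpens to

$$\frac{D^2}{\pi^2\eta}\log\frac1{2\varepsilon}\ \le\ \sup T_{\rm mix}(\varepsilon)\ \le\ \Big\lceil\frac{(D+\sqrt{8\eta})^2}{\pi^2\eta}\log\frac3\varepsilon\Big\rceil .$$

Theorem 3 also gives the exact maximum of $\Delta(T)$ over potentials with $mI\preceq\nabla^2f_i\preceq MI$, for any real $m\le M$ and any step size. Take $c=\max_{\lambda\in\{m,M\}}|1-\eta\lambda|$. The quadratic $\lambda w^2/2$ with the maximizing $\lambda$ is extremal. The sign of $1-\eta\lambda$ does not matter, because multiplying the $t$-th iterate by $(-1)^t$ reverses it.

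### 1.4 Tools and credit

We use two known tools, and prove the versions we need.

* The first is the maximal reflection coupling of Gaussians [2, 3, 9]. Domination of its distance by a monotone one-dimensional chain appears in [10]. Theorem 3 is a discrete counterpart of the comparisons in [5, 6].
* The second is the shift argument of [11, 1, 7]. We use it in its dual form, as a Harnack inequality of Wang's type [12, 13]. Iterating such an inequality is in the spirit of Coulhon's extrapolation argument [14].

The main new steps are a discrete supersolution (Section 3), a scale-invariant Hölder estimate (Section 4), a recursion combining that estimate with partial shifts (Section 5), and the construction in Section 6.

## 2. Preliminaries

**Lemma 4.** Let $\phi(x)=x-\eta(\nabla f(x)+\xi(x))$, where the possibly random function $f$ is convex and $M$-smooth on $\mathbb R^d$. If $\xi=0$ and $\eta M\le2$, then $(\mathrm A_0)$ holds. Now let $\eta M<2$ and $\kappa=\eta L^2/(2-\eta M)$.

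* If each realization of $\xi$ is a subgradient selection of a convex function and $|\xi|\le L$, then $(\mathrm A_\kappa)$ holds.
* If $\mathbb E\xi$ is a subgradient selection of a convex function and $\mathbb E|\xi(x)|^2\le L^2$ on $K$, then $(\mathrm A'_\kappa)$ holds.

*Proof.* Put $v=x-y$, $a=\nabla f(x)-\nabla f(y)$ and $b=\xi(x)-\xi(y)$. The standard cocoercivity inequality $|a|^2\le M\langle a,v\rangle$ gives the first claim.

For the other two, let $\theta=\eta M/2$ and use $|a+b|^2\le|a|^2/\theta+|b|^2/(1-\theta)$. (If $M=0$, then $a=0$ and the first term is omitted.) Cocoercivity gives
$$|v-\eta(a+b)|^2\le|v|^2-2\eta\langle b,v\rangle+\frac{\eta^2|b|^2}{1-\theta}.$$
Finally, $\langle b,v\rangle\ge0$ and $|b|^2\le4L^2$, either surely or in expectation. ∎

**Normalization.** From now on we divide all lengths by $\sqrt{2\eta}$, so the noise is standard Gaussian. Put
$$R=\frac{D}{\sqrt{8\eta}},\qquad \Gamma=G\sqrt{\eta/2}.$$
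Then $K$ has diameter at most $2R$, we have $|\phi(x)-x|\le\Gamma$, and $(\mathrm A_\kappa)$ reads
$$|\phi(x)-\phi(y)|^2\le|x-y|^2+4\kappa.$$
We write $Z$ for a standard Gaussian of the appropriate dimension, and $\gamma$ for the one-dimensional standard Gaussian density.

**Basic facts.** Under $(\mathrm A'_\kappa)$, convexity of total variation and Jensen's inequality give $\Delta(1)\le\mathbb P(|Z|\le\sqrt{R^2+\kappa})<1$. Hence $\mu$ exists and is unique. As for any Markov chain, $\Delta$ is submultiplicative and $\Delta\le e_1\le2\Delta$.

All the measures $P(x,\cdot)$ have the same null sets, so $P^T(x,\cdot)\ll\mu$ for $T\ge1$. If $p$ is the exponent conjugate to $\alpha$, duality gives
$$e_\alpha(T)=\sup\big\{|P^Tg(x)-\mu(g)|:\ x\in K,\ g\text{ bounded},\ \|g\|_{L^p(\mu)}\le1\big\}. \tag{1}$$
In particular $e_\alpha(T)$ is nonincreasing in $T$. By the same argument, so is $\sup_x\mathcal D_\alpha(P^T(x,\cdot)\|\mu)$.

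**Reflection coupling.** Let $V:[0,\infty)\to\mathbb R$ have $V(0)=0$ and at most linear growth. Extend it to an odd function. For $r\ge 0$ define
$$SV(r)=\mathbb E\,V(r+Z)=\int_0^\infty V(z)\,k(r,z)\,dz,\qquad k(r,z)=\gamma(z-r)-\gamma(z+r)\ge0.$$
The operator $S$ preserves inequalities on $[0,\infty)$, and it preserves monotonicity.

Couple $U\sim N(a,I)$ and $U'\sim N(b,I)$ as follows. On the common part of the two densities, set $U=U'$. The two remaining parts are mirror images in the hyperplane bisecting $[a,b]$, and there we let $U'$ be the mirror image of $U$. On this remaining part, the distance from $U$ to the hyperplane has density $k(|a-b|/2,\cdot)$. Hence
$$\mathbb E\,V(|U-U'|/2)=SV(|a-b|/2).$$

Run two chains $X_t,Y_t$ with the same maps $\phi_t$ and with this coupling at each step. Put $r_t=|X_t-Y_t|/2\in[0,R]$. Once $r_t=0$, it stays zero. Since $\Pi$ is nonexpansive, every nondecreasing $V$ satisfies
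$$\mathbb E[V(r_{t+1})\mid\mathcal F_t]\le\mathbb E_\phi\,SV\big(|\phi(X_t)-\phi(Y_t)|/2\big), \tag{2}$$
where $\mathcal F_t$ is the history of the pair up to time $t$.

## 3. The exact worst case in total variation

We prove Theorem 3 and Theorem 2(a).

**Comparison.** Let $\operatorname{clip}$ be the projection onto $[-R,R]$. On odd functions, $QV(r)=S(V\circ\operatorname{clip})(cr)$. So $Q$ preserves oddness and monotonicity, and it preserves inequalities on $[0,R]$ between odd functions.

Let $u_t=Q^t\operatorname{sgn}$, with $\operatorname{sgn}0=0$. Applying (2) with $V=u_t\circ\operatorname{clip}$ gives
$$\mathbb E[u_t(r_{s+1})\mid\mathcal F_s]\le u_{t+1}(r_s).$$
Therefore
$$\|P^T(x,\cdot)-P^T(y,\cdot)\|_{\rm TV}\le\mathbb P(r_T>0)=\mathbb E\,u_0(r_T)\le u_T(r_0).$$
By symmetry, $u_T(r)=Q^T(r,(0,R])-Q^T(-r,(0,R])$. This is at most $\|Q^T(r,\cdot)-Q^T(-r,\cdot)\|_{\rm TV}$, which proves the comparison.

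Now take $c=1$. The argument above shows that $\Delta_*(T)=u_T(R)$. For $\psi(r)=\sin(\omega r)$ we have $S\psi=e^{-\omega^2/2}\psi$. We use two values of $\omega$.

**Lower bound.** Take $\omega=\pi/(2R)$, so that $\omega^2/2=\pi^2\eta/D^2$. Then $\psi\circ\operatorname{clip}\ge\psi$ on $[0,\infty)$, so $Q\psi\ge e^{-\omega^2/2}\psi$ on $[0,R]$. Since $\operatorname{sgn}\ge\psi$ on $[0,R]$,
$$u_T(R)\ge Q^T\psi(R)\ge e^{-\omega^2T/2}.$$
The stationary mean of $\psi$ is zero by symmetry, and $|\psi|\le1$. Thus (1) also gives $e_\alpha(T)\ge e^{-\omega^2T/2}$ for this chain. This is Theorem 2(a).

**Upper bound.** Take $\omega=\pi/(2(R+1))\in(0,\pi/2)$, so that $\omega^2/2=\pi^2\eta/(D+\sqrt{8\eta})^2$. We claim that
$$Q\psi\le e^{-\omega^2/2}\psi\quad\text{on }[0,R]. \tag{3}$$

The even function $x\mapsto\cos x+\frac{\sin\omega}{2\omega}x^2$ has derivative $x\big(\frac{\sin\omega}{\omega}-\frac{\sin x}{x}\big)$. This is negative on $(0,\omega)$ and positive on $(\omega,\infty)$, so the function is minimized at $\pm\omega$. Consequently, for $z\ge0$,
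$$\psi(R+z)-\psi(R)=\cos(\omega(z-1))-\cos\omega\ge\tfrac12\,\omega\sin\omega\cdot z(2-z).$$

Fix $r\in[0,R]$ and write $k(r,R+z)=z\gamma(z)h(z)$, where
$$h(z)=e^{-(R-r)^2/2-(R-r)z}\cdot\frac{1-e^{-2r(R+z)}}{z}.$$
Both factors are nonnegative and nonincreasing in $z$. For the second factor, this holds because its numerator is concave and nonnegative on $[0,\infty)$. Hence
$$\int_0^\infty z(2-z)\,k(r,R+z)\,dz\ \ge\ h(2)\int_0^\infty z^2(2-z)\gamma(z)\,dz=h(2)\big(1-\sqrt{2/\pi}\big)\ge0.$$
Since
$$S\psi(r)-Q\psi(r)=\int_0^\infty\big(\psi(R+z)-\psi(R)\big)k(r,R+z)\,dz,$$
claim (3) follows.

Next, $u_t\le S^t\operatorname{sgn}$ on $[0,R]$ by induction, because $S^t\operatorname{sgn}$ is nondecreasing. Using $\psi(r)\ge2\omega r/\pi$ on $[0,R]$, we get
$$u_t(r)\le\mathbb P\big(|Z|\le r/\sqrt t\big)\le r\sqrt{\frac2{\pi t}}\le\sqrt{\frac{\pi}{2t\omega^2}}\;\psi(r).$$
Choose $t=\lceil\omega^{-2}\rceil$, so that $\zeta=t\omega^2$ lies in $[1,\pi^2/4]$. For $T\ge t$, (3) gives
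$$u_T(R)\le\sqrt{\frac{\pi e^{\zeta}}{2\zeta}}\;e^{-\omega^2T/2}\le3e^{-\omega^2T/2}.$$
For $T<t$, the right side exceeds $3e^{-1/2}>1$, so the bound is trivial. This proves Theorem 3. ∎

## 4. Total variation without smoothness

Under $(\mathrm A'_\kappa)$, the process $r_t$ resembles a Bessel process of dimension $1+\kappa$, which hits zero when $\kappa<1$. This suggests the Lyapunov function in the next proof.

**Proposition 5.** Assume $(\mathrm A'_\kappa)$ with $0\le\kappa<1$, and put $\beta=(1-\kappa)/2$. There is $C_1=C_1(\kappa)\ge1$ such that, for all $s\ge1$ and $x,y\in K$,
$$\|P^s(x,\cdot)-P^s(y,\cdot)\|_{\rm TV}\le C_1\Big(\frac{1+|x-y|}{\sqrt s}\Big)^{\beta}.$$

*Proof.* Let $V_0(r)=r^\beta$ and $V=V_0+B\,\mathbf 1_{r>0}$, where $B>0$ will be chosen below. Then
$$(SV)'(r)=\beta\,\mathbb E|r+Z|^{\beta-1}+2B\gamma(r).$$
This is positive. It is also nonincreasing on $[0,\infty)$, because $\mathbb P(|r+Z|\le a)$ is nonincreasing there for every $a$. Thus $z\mapsto SV(\sqrt z)$ is concave and nondecreasing. By (2) and Jensen's inequality,
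$$\mathbb E[V(r_{t+1})\mid\mathcal F_t]\le SV\big(\sqrt{r_t^2+\kappa}\big).$$

For $r>0$ and $a=\sqrt{r^2+\kappa}$,
$$SV(a)-V(r)=SV_0(a)-r^\beta-2B\,\mathbb P(Z>a). \tag{4}$$
Apply Taylor's formula on the event $|Z|\le a/2$. The complementary event contributes less than any negative power of $a$. As $r\to\infty$, we obtain
$$SV_0(a)=a^\beta-\tfrac{\beta(1-\beta)}2a^{\beta-2}+O(a^{\beta-3})=r^\beta-\tfrac{\beta^2}{2}r^{\beta-2}+O(r^{\beta-3}),$$
where the second equality uses $1-\beta-\kappa=\beta$.

So there is $r_*=r_*(\kappa)$ such that (4) is at most $-\frac{\beta^2}4(1+r)^{\beta-2}$ for all $r\ge r_*$ and all $B>0$. On $(0,r_*]$, the quantity $SV_0(a)$ is bounded and $\mathbb P(Z>a)$ is bounded away from zero. A sufficiently large $B=B(\kappa)$ therefore gives the same inequality there. Since $0$ is absorbing,
$$\mathbb E[V(r_{t+1})\mid\mathcal F_t]\le V(r_t)-\tfrac{\beta^2}4(1+r_t)^{\beta-2}\mathbf 1_{r_t>0}.$$

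Thus $V(r_t)$ is a nonnegative supermartingale, and
$$\Sigma=\sum_{t\ge0}(1+r_t)^{\beta-2}\mathbf 1_{r_t>0}\quad\text{satisfies}\quad \mathbb E\Sigma\le4\beta^{-2}V(r_0).$$
If $r_s>0$, then either $\sup_tr_t\ge\sqrt s$, or $\Sigma\ge s(2\sqrt s)^{\beta-2}\ge s^{\beta/2}/4$. The maximal inequality and Markov's inequality give
$$\mathbb P(r_s>0)\le(1+16\beta^{-2})\,V(r_0)\,s^{-\beta/2}.$$
Finally, $V(r_0)\le(1+B)(1+|x-y|)^\beta$. ∎

By submultiplicativity of $\Delta$,
$$\Delta(s)\le2^{-\lfloor s/s_0\rfloor},\qquad s_0=\big\lceil(2C_1)^{2/\beta}(1+2R)^2\big\rceil. \tag{5}$$

## 5. From total variation to uniform mixing

### 5.1 Two one-step estimates

**Lemma 6 (partial shift).** Let $a,b,b'\ge0$. Suppose that $|\phi(x)-\phi(y)|\le b'+a$ for every realization of $\phi$ whenever $|x-y|\le b$. Let $q,q'\in(1,\infty)$ be conjugate exponents. Suppose that bounded measurable functions $F,H\ge0$ on $K$ satisfy $F(x)^{q'}\le H(y)$ whenever $|x-y|\le b'$. Then
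$$(PF(x))^{q'}\le e^{qa^2/2}\,PH(y)\qquad\text{whenever }|x-y|\le b.$$

*Proof.* Let $v$ be the projection of $\phi(x)-\phi(y)$ onto the centered ball of radius $a$. The points $\Pi(\phi(x)+Z)$ and $\Pi(\phi(y)+v+Z)$ are at distance at most $b'$. A Gaussian change of variables, conditionally on $\phi$, followed by Hölder's inequality, gives
$$PF(x)\le\mathbb E\Big[H\big(\Pi(\phi(y)+Z)\big)^{1/q'}e^{\langle v,Z\rangle-|v|^2/2}\Big]\le(PH(y))^{1/q'}e^{(q-1)a^2/2}.$$
Now use $q'(q-1)=q$. ∎

Two different Gaussians with the same covariance have an unbounded likelihood ratio. After projection onto $K$, the ratio is bounded.

**Lemma 7.** Assume $(\mathrm A_\kappa)$ with $\kappa\le1$, and $\Gamma<\infty$. For all bounded measurable $g\ge0$ and all $x,y\in K$,
$$Pg(x)\le\exp\Big(\sqrt{4R^2+4}\,\big(\sqrt d+2R+\Gamma\big)\Big)\,Pg(y).$$

*Proof.* This is an inequality between two Borel measures on $K$, so we may assume that $g$ is positive and Lipschitz. Put $\rho=2R+\Gamma$. The convex set
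$$\mathcal C=\{a:\ |a-w|\le\rho\text{ for all }w\in K\}$$
contains $\phi(K)$. Let $F(a)=\mathbb E\,g(\Pi(a+Z))$.

Fix $a\in\mathcal C$, and let $\widetilde{\mathbb E}$ denote expectation weighted by $g(\Pi(a+Z))/F(a)$. Then $\nabla\log F(a)=\widetilde{\mathbb E}Z$.

The field $n(z)=z-\Pi z$ is $1$-Lipschitz, so $\operatorname{div}n\le d$ almost everywhere. Also $\Pi(z+tn(z))=\Pi z$ for $t\ge-1$, so $\langle n,\nabla(g\circ\Pi)\rangle=0$ almost everywhere. Gaussian integration by parts for the field $(g\circ\Pi)\,n$ gives
$$\widetilde{\mathbb E}\langle Z,n(a+Z)\rangle=\widetilde{\mathbb E}\operatorname{div}n(a+Z)\le d.$$
On the other hand, $|n(a+Z)-Z|=|a-\Pi(a+Z)|\le\rho$. So $m=(\widetilde{\mathbb E}|Z|^2)^{1/2}$ satisfies $m^2-\rho m\le d$, and hence $m\le\rho+\sqrt d$.

Thus $|\nabla\log F|\le\rho+\sqrt d$ on $\mathcal C$. Integrate this along the segment from $\phi(y)$ to $\phi(x)$, whose length is at most $\sqrt{4R^2+4}$. Then exponentiate and average over $\phi$. ∎

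### 5.2 Reaching a bounded density

**Proposition 8.** Assume $(\mathrm A_\kappa)$ with $0\le\kappa<1$. Let $\alpha\in(1,\infty]$ have conjugate exponent $p$, and suppose $N<\infty$. There is an integer
$$1\le t_*\le\log_2\log_2(2N)+C_\kappa(1+R^2)$$
such that $\sup_K|P^{t_*}g|\le C_\kappa\|g\|_{L^p(\mu)}$ for all bounded measurable $g$.

*Proof.* We may assume $g\ge0$ and $\|g\|_{L^p(\mu)}=1$. Then $0<\mu(P^tg)=\mu(g)\le1$ for all $t$. Put
$$m_t=\sup_KP^tg,\qquad\ell_t=\log m_t,\qquad A=2(R^2+1).$$
The sequence $m_t$ is positive and nonincreasing. None of the times chosen below depends on $g$.

Apply Lemma 6 with $b=2R$, $b'=0$, $a=\sqrt{2A}$ and $H=F^{q'}$, and integrate over $y\sim\mu$. For bounded $F\ge0$ and $1<q<\infty$, this gives
$$\sup_KPF\le e^{(q-1)A}\|F\|_{L^{q'}(\mu)}. \tag{6}$$

**Step 0: the first iteration.** We show that $\ell_1\le4AN$. If $\alpha<\infty$, then (6) gives $\ell_1\le(\alpha-1)A$. If $\Gamma<\infty$, integrating Lemma 7 over $y\sim\mu$ gives
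$$\ell_1\le\sqrt{2A}\,(\sqrt d+2R+\Gamma)\le A(\sqrt d+2+\Gamma)\le4A(d+\Gamma^2)\le4A(d+\eta G^2).$$
Here we used $2R\le\sqrt{2A}\le A$.

**Step 1: each iteration takes a square root.** Suppose $\ell_t\le4Az$ with $z\ge1$. We have
$$\|P^tg\|_{L^{q'}(\mu)}\le m_t^{1/q}\mu(g)^{1/q'}\le m_t^{1/q}.$$
So (6) with $q=2\sqrt z$ gives
$$\ell_{t+1}\le(q-1)A+4Az/q\le4A\sqrt z.$$
Starting from $z=N$, we conclude that
$$\ell_{t_1}\le8A\qquad\text{for }t_1=1+\lceil\log_2\log_2(2N)\rceil. \tag{7}$$

**Step 2: a recursion over longer blocks.** We claim that there is $C_2=C_2(\kappa)\ge1$ such that, for all $t\ge0$ and $s\ge1$,
$$2\ell_{t+2s}\le\ell_t+\frac{8R^2}{s}+C_2\,(1+\ell_t-\ell_{t+2s}). \tag{8}$$
When $\kappa>0$, shifting two chains all the way together would cost an extra term of order $\log s$. We avoid this by stopping the shift at a distance where Proposition 5 applies.

Define
$$u=P^{t+s}g,\qquad\delta=\frac{m_{t+2s}}{2m_t},\qquad\theta=(\delta/C_1)^{1/\beta}\le1,\qquad b=(\theta\sqrt s-1)_+.$$
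If $|x-y|\le b$, then $u(x)-u(y)\le\delta m_t$. This is trivial when $b=0$. When $b>0$, it follows from Proposition 5 and $0\le P^tg\le m_t$. Hence the functions $F=(u-\delta m_t)_+$ and $H=u^2$ satisfy $F(x)^2\le H(y)$ whenever $|x-y|\le b$.

Set
$$b_j=\sqrt{b^2+j}+\frac{2Rj}{s}\quad(0\le j\le s),\qquad a_j=\frac{2R}s+\frac3{\sqrt{b^2+j}}\quad(1\le j\le s).$$
Then $b_0=b$ and $b_s\ge2R$. For $j\ge1$,
$$\sqrt{b_j^2+4}\le b_j+2/b_j\le b_{j-1}+a_j.$$
Apply Lemma 6 for $j=1,\dots,s$ in turn, with $q=2$ and with $(a_j,b_j,b_{j-1})$ in place of $(a,b,b')$. This gives
$$(P^sF(x))^2\le\exp\Big(\sum_{j=1}^sa_j^2\Big)P^sH(y)\qquad\text{for all }x,y\in K.$$
We have $\sup_K P^sF\ge m_{t+2s}-\delta m_t=m_{t+2s}/2$, and $\mu(P^sH)=\mu(u^2)\le m_t$. Therefore
$$2\ell_{t+2s}\le\log4+\ell_t+\sum_{j=1}^s a_j^2.$$
Since $b^2+1\ge(1+b)^2/2\ge\theta^2s/2$,
$$\sum_{j=1}^sa_j^2\le\frac{8R^2}s+18\sum_{j=1}^s\frac1{b^2+j}\le\frac{8R^2}s+18\Big(1+\log\frac{3}{\theta^2}\Big).$$
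Finally, $\log(1/\theta)=\beta^{-1}\big(\log(2C_1)+\ell_t-\ell_{t+2s}\big)$ and $\ell_t-\ell_{t+2s}\ge0$. This proves (8).

**Step 3: summing the block lengths.** Rearranged, (8) reads
$$(C_2+2)\,\ell_{t+2s}\le(C_2+1)\,\ell_t+C_2+8R^2/s.$$
Suppose $\ell_t\le\lambda$ with $\lambda\ge4C_2$, and take $s=\lceil32R^2/\lambda\rceil$. Then
$$\ell_{t+2s}\le\tau\lambda,\qquad\text{where }\tau=\frac{C_2+3/2}{C_2+2}<1.$$
Starting from (7), use this with $\lambda_i=8A\tau^i$ for as long as $\lambda_i\ge4C_2$. There are $O_\kappa(\log(8A))$ such indices, and over them $\sum_i1/\lambda_i\le1/(4C_2(1-\tau))$. The total number of iterations used is at most
$$\sum_i2\big(1+32R^2/\lambda_i\big)\le C_\kappa(1+R^2).$$
At the resulting time $t_*$, we have $\ell_{t_*}\le4C_2$. ∎

### 5.3 Proof of Theorem 1

For $\alpha=1$, use $e_1\le2\Delta$, together with Theorem 3 for part (a) and (5) for part (b). Inequality (5) needs only $(\mathrm A'_\kappa)$.

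Let $\alpha>1$. We may assume $N<\infty$. Proposition 8 gives
$$|P^{t_*+s}g(x)-\mu(g)|\le2\Delta(s)\sup_K|P^{t_*}g|\le2C_\kappa\Delta(s)\|g\|_{L^p(\mu)}.$$
By (1), $e_\alpha(t_*+s)\le2C_\kappa\Delta(s)$. Part (b) now follows from (5).

For part (a), Theorem 3 allows us to take
$$s=\Big\lceil\frac{8(R+1)^2}{\pi^2}\log\frac{6C_0}{\varepsilon}\Big\rceil,$$
where $C_0$ is the constant of Proposition 8 at $\kappa=0$. Since $8(R+1)^2=(D+\sqrt{8\eta})^2/\eta$, the rounding and the term $C_0(1+R^2)$ in $t_*$ are absorbed into $C$. ∎

The same method improves the strongly convex result of [1], whose mixing time contains a term $\log_{1/c}\alpha$.

**Corollary 9.** Suppose every realization of $\phi$ is $c$-Lipschitz with $0<c<1$. Let $\alpha\in[2,\infty]$, $N<\infty$ and $s\ge1$. Then at time $T=1+\lceil\log_2\log_2(2N)\rceil+s$,
$$\sup_x\mathcal D_\alpha(P^T(x,\cdot)\|\mu)\le(24+3D^2/\eta)\,c^s.$$

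*Proof.* Apply Lemma 6 once with $b'=0$, $b=2Rc^{s-1}$ and $a=2Rc^s$. Then apply it $s-1$ more times with $a=0$, dividing the radius by $c$ each time. As in (6), this gives
$$\sup_K P^sF\le e^{(q-1)Ac^{2s}}\|F\|_{L^{q'}(\mu)}.$$
Take $F=P^{t_1}g$ and $q=2c^{-s}$. By (7), $\ell_{t_1+s}\le2Ac^s+4Ac^s=6Ac^s$. By duality, $\mathcal D_\alpha\le\frac{\alpha}{\alpha-1}\cdot 6Ac^s\le 12Ac^s$, and $12A=24+3D^2/\eta$. ∎

## 6. The remaining lower bounds

### 6.1 The double logarithm: Theorem 2(b)

We build a sequence of coordinate blocks, each roughly the square of the previous one in size. A rare event in the last block will retain information about the starting value of the first coordinate.

**Construction.** Define
$$n_0=1,\qquad n_j=(2^{j+7}n_{j-1})^2,\qquad w_j=\frac{2^{-j-2}}{\sqrt{n_j}}.$$
Then
$$\log_2n_k=2^k\sum_{j=1}^k(2j+14)2^{-j}\le18\cdot2^k,\qquad\sum_{j\le k}n_j\le2n_k.$$
Let $k\ge1$ be the largest integer with $24\cdot2^{18\cdot2^k}\le\min\{\alpha,d\}$. If there is none, the claim is trivial for large $C$. Otherwise $k\ge\log_2\log_2(2\min\{\alpha,d\})-C$, and it suffices to show that the chain has not mixed at time $k$.

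Choose disjoint sets of coordinates $I_0,\dots,I_k$ with $|I_j|=n_j$ and $I_0=\{1\}$. Let $K$ be the centered box with half-width $w_j$ in each coordinate of $I_j$. Since $\sum_jn_jw_j^2\le1/12$, we can give the remaining coordinates positive widths so small that $|x|^2\le1/8$ on $K$.

Let $v_j=\mathbf 1_{I_j}/\sqrt{n_j}$, and put
$$\phi(x)=Jx,\qquad J=\frac14I+\frac18\sum_{j=1}^k\big(v_{j-1}v_j^\top+v_jv_{j-1}^\top\big).$$
The matrix $J$ has nonnegative entries. The $v_j$ are orthonormal, so $0\preceq J\preceq\frac12I$.

In the original units, $\phi$ is the gradient step for $f(x)=\langle x,(I-J)x\rangle/(2\eta)$. The diameter of $K$ is at most $\sqrt\eta$, and we may take $\eta G^2=2\Gamma^2\le1/4$. So the example has the stated parameters.

**Propagation.** Call a positive $C^1$ function $g$ on $K$ *$j$-steep* if $\partial_ig\ge0$ for all $i$, and $\partial_i\log g\ge1/w_j$ for all $i\in I_j$.

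*Claim: if $g$ is $j$-steep and $j\ge1$, then $Pg$ is $(j-1)$-steep.*

Let $F(y)=\mathbb E\,g(\Pi(y+Z))$. The projection onto a box acts on each coordinate separately, so $F$ is nondecreasing in every coordinate.

Fix $i\in I_j$ and $y$ with $|y|\le1/2$. Condition on all coordinates of $Z$ except the $i$-th. Let $h:[-w_j,w_j]\to(0,\infty)$ be the resulting one-variable section of $g$. It is nondecreasing, and $h(w_j)\ge e^2h(-w_j)$.

The conditional expectation of $g(\Pi(y+Z))$ is at most $h(w_j)$. Its derivative in $y_i$ is
$$\int_{-w_j}^{w_j}h'(z)\,\gamma(z-y_i)\,dz\ \ge\ \gamma(1)(1-e^{-2})\,h(w_j)\ \ge\ \tfrac15h(w_j).$$
Averaging over the other coordinates gives $\partial_i\log F(y)\ge1/5$.

Now $Pg(x)=F(Jx)$, and $|Jx|\le1/2$ on $K$. All entries of $J$ are nonnegative, so $Pg$ is nondecreasing in every coordinate. For $l\in I_{j-1}$,
$$\partial_l\log Pg\ \ge\ \frac15\sum_{i\in I_j}J_{il}=\frac1{40}\sqrt{\frac{n_j}{n_{j-1}}}=\frac{2^{j+7}}{40}\sqrt{n_{j-1}}\ \ge\ 2^{j+1}\sqrt{n_{j-1}}=\frac1{w_{j-1}}.$$
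This proves the claim.

**Conclusion.** The function
$$g(x)=\exp\Big(\sum_{i\in I_k}x_i/w_k\Big)$$
is $k$-steep, so $u=P^kg$ is $0$-steep. Let $x^+$ be the corner of $K$ at which every coordinate is maximal. Then $u\le u(x^+)$ everywhere, and $u\le e^{-1}u(x^+)$ on $\{x_1\le0\}$.

The chain is symmetric under $x\mapsto-x$. By uniqueness, so is $\mu$, and therefore $\mu(x_1\le0)\ge1/2$. Hence
$$\mu(g)=\mu(u)\le\frac{1+e^{-1}}2\,u(x^+)<e^{-1/3}P^kg(x^+).$$

Let $p$ be conjugate to $\alpha$. Since $\sup g/\inf g=e^{2n_k}$ and $\alpha\ge24n_k$,
$$\|g\|_{L^p(\mu)}\le\mu(g)\Big(\frac{\sup g}{\mu(g)}\Big)^{1/\alpha}\le e^{1/12}\mu(g).$$
Hölder's inequality now gives
$$\Big\|\frac{dP^k(x^+,\cdot)}{d\mu}\Big\|_{L^\alpha(\mu)}\ge\frac{P^kg(x^+)}{\|g\|_{L^p(\mu)}}>e^{1/4}.$$
Thus $e_\alpha(k)>e^{1/4}-1>1/4$ and $\mathcal D_\alpha(P^k(x^+,\cdot)\|\mu)>1/4$. Both worst-case errors are nonincreasing in time, which completes the proof. ∎

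### 6.2 Large steps: Theorem 2(c)

We work in the original units. If $0<x\le\eta L/2$, then $\phi(x)=x-\eta L\le-\eta L/2$. So the next iterate is negative except with probability at most
$$\mathbb P\big(\sqrt{2\eta}\,Z\ge\eta L/2\big)\le\delta:=\tfrac12e^{-\eta L^2/16}.$$
The symmetric statement holds for $x<0$.

From either endpoint, the sign therefore alternates for $T$ steps with probability at least $1-T\delta$. Comparing the two endpoints gives $\Delta(T)\ge1-2T\delta$. At $T=T_{\rm mix}(1/4)$ we have $\Delta(T)\le1/2$, so $T\ge1/(4\delta)=\frac12e^{\eta L^2/16}$. ∎

## 7. Scope

As in [1], the results concern convergence to the chain's own stationary law, and do not address discretization bias. Theorem 3 is exact for $\Delta(T)$, but for $T_{\rm mix}(\varepsilon)$ it fixes the leading constant only as $\varepsilon\to0$ and $D^2/\eta\to\infty$. The constants $C$ and $C_\kappa$ are not optimized, and $C_\kappa$ diverges as $\kappa\to1$. I do not know whether the constant $2$ in the nonsmooth condition $\eta L^2<2$ can be increased.
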